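\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\sfB}{{\sf B}}
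\newcommand{\sfM}{{\sf M}}
\newcommand{\la}{{\lambda}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[A uniform Schwarz list]
{Gauss-Manin connections for arrangements:\\ a uniform Schwarz list}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of hyperplane arrangements of constant combinatorial type,
together with complex weights for the hyperplanes, gives a Gauss-Manin
connection. We prove that for each number of hyperplanes there is a single
finite list of rational linear conditions on the weights which controls the
semisimple part of the monodromy group of every family at once. In
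particular, sporadic weights like those of Schwarz's list have bounded
denominators, whatever the family. The same holds for Euler integrals on
any smooth family of varieties with a relative normal crossing
compactification. When the weights satisfy no relation with small
coefficients, we compute the semisimple part of the monodromy of any family
of arrangements from its Gauss-Manin endomorphisms. For points on a line it
is the special linear group on every nonconstant family.
\end{abstract}


\maketitle

\section{Introduction} \label{sec:intro}

Let $\A$ be an arrangement of $n$ hyperplanes in $\C^\ell$, some $\ell$ of
which are linearly independent, and let $\sfM$ be its complement. Weights
$\la\in\C^n$ give a point
\[
t=\e(\la)=\bigl(\exp(-2\pi\ii\la_1),\dots,\exp(-2\pi\ii\la_n)\bigr)
\]
of the torus $\T=(\C^*)^n$, and a rank one local system $\LL_t$ on $\sfM$
with monodromy $t_j$ about the $j$th hyperplane. Let $\sfB(\cT)$ be the
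space of arrangements with the same combinatorial type $\cT$ as $\A$. By a
\emph{family} we mean a morphism $Z\to\sfB(\cT)$ from a smooth connected
complex algebraic variety. The spaces $H^q(\sfM;\LL_t)$ form a local system
$H^q_t$ on $Z$. Its connection, the Gauss-Manin connection, is the system of
differential equations for the hypergeometric integrals of Aomoto and
Gelfand \cite{AK,OT}. For nonresonant weights it is logarithmic, by a
theorem of Terao \cite{T}. Cohen and Orlik computed its residues, the
Gauss-Manin endomorphisms, in \cite{CO2}, and studied their eigenvalues in
\cite{CO4}.

The eigenvalues concern the monodromy along a small loop about one
degeneration. This paper is about the whole monodromy group, whose Zariski
closure governs the algebraic relations among the integrals. Local
eigenvalues say little about this group. For rational weights, for
instance, all local monodromy becomes unipotent on a finite cover of $Z$,
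while the identity component of the Zariski closure stays the same.

The group depends on the weights in an arithmetic way. For three points on a
line, Schwarz \cite{Sch} found that it is finite modulo scalars on some
linear families of weights and at finitely many sporadic ones. Other
hypergeometric systems have lists of the same kind, see Beukers and Heckman
\cite{BH}. The group also depends on the family. At special weights, the
space $\sfB(\cT)$ may contain subvarieties on which the group is smaller
than on the same subvarieties at general weights. Examples are the Shimura
curves in arithmetic ball quotients of Deligne and Mostow \cite{DM}, and the
Hecke correspondences of the arithmetic triangle groups listed by Takeuchi
\cite{Ta}. There can be infinitely many of these, of unbounded degree.

Earlier general results hold one of the two variables fixed. For a fixed
family, specialization of the weights can be studied with the theorem of
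Hrushovski \cite{Hr} on differential Galois groups, or with the theorems of
Budur and Wang \cite{BW} and of Etingof and Varchenko \cite{EV} on jump
loci. The exceptional weights obtained in this way depend on the family. For
fixed rational weights, the subvarieties with small monodromy are the
subject of the geometric Zilber-Pink theorem of Baldi, Klingler, and Ullmo
\cite{BKU}. These results leave open the possibility that every rational
weight is exceptional on some curve. We show that this does not happen.

For a representation $H$ of a group, let $G(H)$ be the Zariski closure of
the image of the group acting on the semisimplification $H^{\rm ss}$, and
let $\fg(H)$ be the derived algebra of $\Lie G(H)$. We call the isomorphism
class of the pair $(\fg(H),H^{\rm ss})$ the \emph{monodromy type} of $H$. It
records a Levi subalgebra of the algebraic monodromy group of $H$, together
with its action. A \emph{torsion coset} in $\T$ is a translate of a
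subtorus, possibly trivial, by a point of finite order.

\begin{theoA}
For each $n$, there is a finite set $\cC_n$ of torsion cosets in $\T$ with
the following property. If $t$ and $t'$ lie on the same members of $\cC_n$,
then $H^q_t$ and $H^q_{t'}$ have the same monodromy type, for every $q$ and
on every family of arrangements of $n$ hyperplanes.
\end{theoA}

The weights may be resonant, and the degree of the family is not bounded.
We prove the theorem for general Euler integrals, see
Theorem~\ref{thm:main}. It implies that the sporadic weights of all families
together form a finite set modulo $\Z^n$, see Corollary~\ref{cor:sporadic}.

For $m\in\Z^n$, write $|m|=\max|m_j|$. Choose $c_n\ge1$ so that each member
of $\cC_n$ other than $\T$ lies in a subgroup $\{t^m=1\}$ with
$0<|m|\le c_n$. We say that $\la$ has \emph{no small relation} if
\begin{equation} \label{eq:small}
m_1\la_1+\dots+m_n\la_n\notin\Z \qquad\text{whenever } 0<|m|\le c_n.
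\end{equation}
Such weights are nonresonant. For a prime $N$, all but $O(N^{n-1})$ of the
$N^n$ weights in $(\frac1N\Z/\Z)^n$ satisfy \eqref{eq:small}. For these
weights, the residues determine the semisimple part of the global group.

\begin{theoB}
Suppose that $\la$ has no small relation. Let $Z$ be any family of
arrangements of $n$ hyperplanes in $\C^\ell$, and let $\fl_\la$ be the Lie
algebra generated by its Gauss-Manin endomorphisms. Then
$\fg(H^\ell_{\e(\la)})=[\fl_\la,\fl_\la]$.
\end{theoB}

For $\ell=1$, the integrals are the Lauricella functions, and we obtain a
complete answer.

\begin{theoC}
Suppose that $n\ge 3$ and that $\la$ has no small relation. On every family
of $n$ points in $\C$ which is not constant up to affine transformations,
the Zariski closure of the monodromy group of $H^1_{\e(\la)}$ contains
$\SL_{n-1}$.
\end{theoC}

We do not compute the set $\cC_n$ or the constant $c_n$.

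Section \ref{sec:chambers} divides the real weights into chambers. On each
chamber, there is a frame in which the Hodge filtration is constant and the
connection is polynomial in $\la$. In Section \ref{sec:flags}, we show that
the noncompact part of the monodromy group can drop only where a certain
Wronskian vanishes. Its coefficients depend on the family, but its degree in
$\la$ is bounded, and this is the source of the uniformity. In Section
\ref{sec:rational}, we move a rational weight off the zero set of the
Wronskian by a Galois automorphism, which does not change the monodromy
type. The comparison of Hodge types at Galois conjugate weights is a
classical tool \cite{BH,DM,Ta}, and McMullen \cite{Mc} has used the
equidistribution of these conjugates to study triangle groups. Section
\ref{sec:uniform} treats complex weights and contains the proofs of the
three theorems.

\section{Chambers} \label{sec:chambers}

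In this section, we set up the local systems to be studied and describe
their dependence on the weights.

Let $B$ be a smooth connected quasi-projective complex variety, and let
$p:X\to B$ be a smooth projective morphism with $X$ connected. Let
$D=\bigcup_{i\in I}D_i$ be a simple normal crossing divisor for which every
intersection $D_J=\bigcap_{i\in J}D_i$ is smooth over $B$. We put
$D_\emptyset=X$. Let $f_1,\dots,f_n$ be invertible regular functions on
$U=X\setminus D$. We call this collection an \emph{Euler datum}. Set
\[
\omega_\la=\sum_{j=1}^n\la_j\,d\log f_j .
\]
The flat sections of $d+\omega_\la$ form a local system $\LL_t$ on $U$ which
depends only on $t=\e(\la)$. Its monodromy about $D_i$ is $t^{v_i}$, where
$v_i\in\Z^n$ is the vector of orders of the $f_j$ along $D_i$. Let
$H^q_t=R^q(p|_U)_*\LL_t$. A family is a morphism $Z\to B$ as above, and we
use the same symbol for a local system on $B$ and its pullback to $Z$.

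\begin{exm} \label{ex:arr}
Write the equations of an arrangement as
$\alpha_j=b_{j,0}+\sum_k b_{j,k}u_k$, and put $\alpha_{n+1}=1$ for the
hyperplane at infinity. We take $\sfB(\cT)$ to be the variety of
$(n+1)\times(\ell+1)$ coefficient matrices whose vanishing maximal minors
are those prescribed by $\cT$. Rescaling the rows twists $H^q_t$ by a local
system of rank one, so it does not affect the monodromy type. Divide
$\sfB(\cT)$ into finitely many smooth connected locally closed pieces $B$.
Blowing up the dense edges in $B\times\CP^\ell$, in order of increasing
dimension, gives an Euler datum over each piece, with $f_j=\alpha_j$. See
\cite{DP,STV}.
\end{exm}

The monodromy type is unchanged if $Z$ is replaced by a connected finite
\'etale cover. It is also unchanged if $Z$ is replaced by a dense open
subset or by a general curve section, since their fundamental groups map
onto $\pi_1(Z)$. The case where $Z$ is a point is that of a constant family
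over a curve. Until Theorem~\ref{thm:main} has been proved, we therefore
take $Z$ to be a smooth affine curve, which we shrink or cover as needed.
Fix $b\in Z$, and put $\pi=\pi_1(Z,b)$. Note also that conjugating a
representation by an automorphism of $\C$ preserves its monodromy type,
since the type is described by a root system and highest weights.

Fix a torsion coset $C\subset\T$. Let $I_0$ be the set of $i\in I$ with
$t^{v_i}=1$ identically on $C$, and define
\[
C^\circ=\{t\in C\mid t^{v_i}\ne1\text{ for all }i\notin I_0\},\qquad
D'=\bigcup_{i\notin I_0}D_i .
\]
For $t\in C$, the local system $\LL_t$ extends to $X\setminus D'$. For
$J\subset I_0$, let $p_J$ be the restriction of $p$ to $D_J\setminus D'$.
For $t\in C^\circ$, put
\begin{equation} \label{eq:V}
V_t=\bigoplus_{J\subset I_0}\ \bigoplus_{k}\ R^k(p_J)_*\LL_t .
\end{equation}

\begin{lem} \label{lem:V}
Let $t\in C^\circ$. On any family, $V_t$ is semisimple, its dual is
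$V_{t^{-1}}$, and every irreducible constituent of $H^q_t$ occurs in $V_t$.
\end{lem}
\begin{proof}
The monodromy of $\LL_t$ about each component of $D'$ is nontrivial. Hence
its extension by zero from $D_J\setminus D'$ to $D_J$ equals its derived
direct image, and both equal the intermediate extension. Duality follows.
Semisimplicity is the decomposition theorem for semisimple perverse sheaves
\cite{Mo}, applied to $D_J\times_BZ\to Z$. Finally, the $m$th higher direct
image of $\LL_t$ under $U\subset X\setminus D'$ is the sum of the
restrictions of $\LL_t$ to the $D_J\setminus D'$ with $J\subset I_0$ and
$|J|=m$. The Leray spectral sequence gives the last assertion.
\end{proof}

Let $\Lambda$ be a component of $\e^{-1}(C)$. It is an affine subspace of
$\C^n$ defined over $\Q$. Put $\Lambda^\circ=\Lambda\cap\e^{-1}(C^\circ)$. A
\emph{chamber} of $C$ is a connected component of $\Lambda^\circ\cap\R^n$.

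\begin{prop} \label{prop:frame}
The ranks of $H^q_t$ and of each summand of \eqref{eq:V} are constant on
$C^\circ$. Let $\beta$ be the rank of $V_t$, and let $\Delta$ be a chamber.
Then $B$ is covered by finitely many affine open sets, on each of which
there are a connection $d+A(\la)$ on the trivial bundle of rank $\beta$ and
a flag $F$ in $\C^\beta$ with the following properties.
\begin{enumerate}
\item The entries of $A(\la)$ are regular $1$-forms which depend
polynomially on $\la\in\Lambda$.
\item For $\la\in\Lambda^\circ$, the local system of flat sections is
identified with $V_{\e(\la)}$, holomorphically in $\la$.
\item For $\la\in\Delta$, the constant flag $F$ is the Hodge filtration of a
complex variation of Hodge structure on $V_{\e(\la)}$, with a polarization
which is continuous in $\la$.
\end{enumerate}
\end{prop}
\begin{proof}
The integers $k_i=\lfloor v_i\cdot\la\rfloor$ are constant on $\Delta$. Let
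$\cM=\cO_X(\sum k_iD_i)$. For every $\la\in\Lambda$, the operator
$d+\omega_\la$ is a flat logarithmic connection on $\cM$, with residue
$v_i\cdot\la-k_i$ along $D_i$. This residue is zero for $i\in I_0$. Consider
the complexes
\[
\Omega^\bullet_{X/B}(\log D)\otimes\cM
\qquad\text{and}\qquad
\Omega^\bullet_{D_J/B}(\log D')\otimes\cM\quad(J\subset I_0),
\]
with differential $d+\omega_\la$. If $\la\in\Lambda^\circ$, no residue is a
nonzero integer. By Deligne's comparison theorem \cite[II.3, II.6]{D1},
these complexes then compute $H^q_t$ and the summands of $V_t$. The
comparison is holomorphic in $\la$, because it is induced by restricting
forms to the open part and applying the Poincar\'e lemma with $\la$ as a
parameter.

If $\la\in\Delta$, then $\LL_t$ is unitary and the residues lie in $[0,1)$.
On each fiber, the Hodge spectral sequence of each complex then degenerates
at $E_1$, by \cite{Ti}. The terms $E_1$ do not involve $\la$. Their
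dimensions are upper semicontinuous on $B$ and have constant sum. So they
form vector bundles on $B$ and commute with base change.

Let $B'$ be an affine open set on which these bundles are trivial, and
consider the relative spectral sequences over the ring
$\cO(B'\times\Lambda)$. If the differentials before $d_r$ are zero, then
$d_r$ is a map of free modules which vanishes at every point of the Zariski
dense set $B'\times\Delta$. By induction, all differentials are zero. Hence
the hypercohomology modules are free, have free graded pieces for the Hodge
filtration, and commute with base change. This proves the assertion on
ranks. A basis adapted to the filtration makes it a constant flag $F$. The
Gauss-Manin connection is linear over $\cO(\Lambda)$, so its matrix in this
basis satisfies (1) and (2).

For $\la\in\Delta$, each summand of $V_t$ is the intersection cohomology of
a unitary local system along the fibers of $D_J\to B$. It is a polarized
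complex variation with Hodge filtration $F$, see \cite{KK,Ti}. The
polarization is built from Poincar\'e duality, complex conjugation, and the
Lefschetz decomposition for a fixed relatively ample class. All three are
continuous in $\la$.
\end{proof}

The coset $C$ is defined over a cyclotomic field $K$. Twisted cochains with
coefficients in the coordinate ring $K[C]$ compute $H^q_t$ and $V_t$ for all
$t\in C^\circ$. Since the ranks are constant, the fibers at $b$ of these
local systems form algebraic vector bundles on $C^\circ$ with an action of
$\pi$, defined over $K$. For $\sigma\in\Aut(\C)$, we have
$H^q_{\sigma t}\simeq\sigma H^q_t$ and $V_{\sigma t}\simeq\sigma V_t$. Here
$\sigma$ acts only on the coefficients, and the family $Z$ stays the same.

Call a point of $C$ \emph{generic} if it lies on no proper subvariety of $C$
defined over $\Qb$. We also call $\la$ generic if $\e(\la)$ is. Almost every
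point of a chamber is generic. Any two generic points of $C$ are conjugate
under $\Aut(\C)$, so $H^q_t$ has the same monodromy type at all of them. We
call it the \emph{generic type} on $C$. It depends on $Z$ and $q$.

\section{Hodge flags} \label{sec:flags}

The goal of this section is to compare the monodromy at a point of a chamber
with the monodromy at nearby generic points. We begin with some consequences
of standard Hodge theory.

Let $V$ be a polarized complex variation of Hodge structure on $Z$. We also
write $V=\bigoplus V^r$ for its fiber at $b$, and
$F^a=\bigoplus_{r\ge a}V^r$. The space $\End V$ is graded, and the
stabilizer of $F$ is $\End^{\ge0}V$. The flat Hermitian form has sign
$(-1)^r$ on $V^r$, and changing these signs gives the Hodge metric. Call a
subspace of $\End V$ \emph{self-adjoint} if it is closed under adjoints for
the Hodge metric. Let
\[
E=\bigotimes_a\ \textstyle\bigwedge^{\dim F^a}V,
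\]
with one factor for each distinct step of $F$, and let $v\in E$ be a
Pl\"ucker vector of $F$. It spans the piece of highest degree in $E$.

Let $\fa\subset\End V$ be a graded semisimple subalgebra. Then $\fa^{\ge0}$
is a parabolic subalgebra which preserves the line $\C v$, so $v$ is a
highest weight vector for $\fa$. Let $S(\fa)$ be the $\fa$-submodule of
$E\otimes E$ generated by $v\otimes v$.

\begin{lem} \label{lem:kostant}
If $\fa$ and $\fa'$ are graded semisimple subalgebras with $S(\fa)=S(\fa')$,
then $\fa^{<0}=(\fa')^{<0}$.
\end{lem}
\begin{proof}
By a theorem of Kostant \cite{Li}, the orbit of $[v]$ in $\mathbb P(E)$
under the connected group with Lie algebra $\fa$ is
$\{[x]\mid x\otimes x\in S(\fa)\}$. This orbit lies in the flag variety. Its
tangent space at $F$ is the subspace $\fa^{<0}$ of
$\End V/\End^{\ge0}V=\End^{<0}V$.
\end{proof}

\begin{lem} \label{lem:hodge}
The algebra $\fg=\fg(V)$ and each of its simple ideals are graded and
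self-adjoint. The smallest flat subbundle of $E\otimes E$ containing the
Hodge line of highest degree has fiber $S(\fg)$.
\end{lem}
\begin{proof}
A polarized complex variation on an algebraic curve is semisimple, and the
Hodge components of a flat section are flat \cite[1.11--1.13]{D3}. Pass to a
finite cover on which $G=G(V)$ is connected. The invariants of $G$ in each
tensor space of $V$ form a graded subspace. Since $G$ is reductive, it is
the subgroup fixing all its invariant tensors \cite[Prop.~3.1]{D2}. So the
one parameter group defining the grading normalizes $G$. Being connected, it
preserves each simple ideal of $\fg$ and acts trivially on the center of
$\Lie G$. The monodromy preserves the flat Hermitian form, so $\Lie G$ is
closed under adjoints for that form. As it is graded, it is also
self-adjoint. Thus $\fg$ is the complexification of an algebra of
skew-Hermitian operators, and so are its simple ideals.

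The fiber of the smallest flat subbundle in question is spanned by the
parallel translates to $b$ of the Hodge line. By analytic continuation,
translates from points near $b$ suffice, so passing to the cover did not
change it. It is $G$-stable, and hence contains $S(\fg)$. Conversely,
$S(\fg)$ is graded. It is $G$-stable because the center of $\Lie G$ has
degree zero. The projection onto $S(\fg)$ which is orthogonal for the flat
form is therefore a flat endomorphism of degree zero at $b$. It has degree
zero everywhere, and by continuity it is the identity on the Hodge line of
highest degree everywhere.
\end{proof}

Now fix a chamber $\Delta$ of $C$. Shrink $Z$ so that it maps into one of
the open sets of Proposition~\ref{prop:frame}. For every $\la\in\Lambda$,
the connection $d+A(\la)$ induces a connection on the trivial bundle with
fiber $E\otimes E$ over $Z$. Let $r(\la)$ be the rank of the smallest flat
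subbundle containing the constant section $v\otimes v$.

\begin{lem} \label{lem:wronskian}
There is an integer $d_\Delta$, independent of $Z$, with the following
property. For every $Z$, there is a nonzero polynomial $P$ on $\Lambda$ of
degree at most $d_\Delta$ such that $r(\la)=\max_\Lambda r$ whenever
$P(\la)\ne0$.
\end{lem}
\begin{proof}
Let $N=\dim E\otimes E$, and let $d_0$ bound the degrees in $\la$ of the
finitely many matrices $A(\la)$. Choose a nonzero regular vector field
$\partial$ on $Z$. Then $r(\la)$ is the rank over $\C(Z)$ of the matrix with
columns
\[
\nabla_\partial^{\,k}(v\otimes v),\qquad 0\le k<N.
\]
The entries are regular on $Z\times\Lambda$, of degree at most $Nd_0$ in
$\la$. Take a minor of largest size which is not identically zero, and
evaluate it at a point of $Z$ where it remains a nonzero polynomial in
$\la$. This gives $P$, with $d_\Delta=N^2d_0$.
\end{proof}

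From now on, assume that $G(V_t)$ is connected for generic $t$. This holds
after a finite cover of $Z$.

\begin{prop} \label{prop:limit}
Let $\la^{(j)}$ be a sequence of generic points of $\Delta$ converging to
$\la\in\Delta$. Put $t=\e(\la)$ and $\fg_j=\fg(V_{\e(\la^{(j)})})$, and
number the simple ideals of $\fg_j$ as $\fs_{1,j},\dots,\fs_{k,j}$ in any
way. After passing to a subsequence, the following hold.
\begin{enumerate}
\item The algebras $\fg_j$ converge to a subalgebra $\fg_\infty$ of
$\End V_t$ which is conjugate to them. The $\fs_{i,j}$ converge to its
simple ideals $\fs_{i,\infty}$. These are graded, self-adjoint, and stable
under $\pi$, and their graded pieces have the same dimensions as those of
the $\fs_{i,j}$.
\item We have $\fg(V_t)\subset\fg_\infty$. If equality holds, then $H^q_t$
has the generic type on $C$.
\item If $r(\la)=\max_\Lambda r$, then $\fg(V_t)$ contains every
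$\fs_{i,\infty}$ which is not concentrated in degree zero.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{prop:frame}, we may choose bases of the fibers at $b$,
depending continuously on the weights, in which the grading and the Hodge
metric are constant. The monodromy matrices at $\la^{(j)}$ then converge to
those at $\la$.

By Lemma~\ref{lem:hodge}, each $\fg_j$ is the complexification of a
semisimple subalgebra of $\mathfrak u(\beta)$. There are finitely many such
subalgebras up to unitary conjugation. So we may assume that
$\fg_j=g_j\fa g_j^{-1}$ for a fixed $\fa$, compatibly with the numbering of
the ideals, where the $g_j$ are unitary and converge to some $g$. Put
$\fg_\infty=g\fa g^{-1}$. The remaining properties in (1) pass to limits.

Let $G_\fa$ be the connected algebraic group with Lie algebra $\fa$. At
$\la^{(j)}$, the commutator subgroup of $\pi$ maps into
$g_jG_\fa g_j^{-1}$. Hence at $\la$ it maps into $gG_\fa g^{-1}$, which
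gives the inclusion in (2). By Lemma~\ref{lem:V}, the semisimplification of
$H^q$ at $\la^{(j)}$ is isomorphic to a subrepresentation $W_j$ of the sum
of $h$ copies of $V_{\e(\la^{(j)})}$, where $h$ is the rank of $H^q_t$. We
may assume that the $W_j$ converge to a subrepresentation $W$ of
$V_t^{\oplus h}$. Comparing characters shows that $W\simeq(H^q_t)^{\rm ss}$.
The $\fa$-modules $g_j^{-1}W_j$ converge to $g^{-1}W$, so they are
eventually isomorphic to it. If $\fg(V_t)=\fg_\infty$, it follows that $W$
and $W_j$ have the same monodromy type for large $j$.

For (3), Lemma~\ref{lem:hodge} and semicontinuity give, for large $j$,
\[
r(\la)=\dim S(\fg(V_t))\le\dim S(\fg_\infty)\le\dim S(\fg_j)=r(\la^{(j)}).
\]
If $r(\la)$ is maximal, then $S(\fg(V_t))=S(\fg_\infty)$. By
Lemma~\ref{lem:kostant}, the two algebras agree in negative degrees. Taking
adjoints, they agree in positive degrees. The pieces of nonzero degree in
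$\fs_{i,\infty}$ generate a subalgebra which is an ideal, so it is either
zero or all of $\fs_{i,\infty}$.
\end{proof}

\section{Rational weights} \label{sec:rational}

In this section, we prove that the torsion points of $C$ have the generic
type outside finitely many smaller cosets which do not depend on the family.
Proposition~\ref{prop:limit} detects only the simple ideals with nontrivial
grading, and different ideals may require different chambers. So we must
follow each ideal under Galois conjugation. We first record the
equidistribution statement that will be used.

\begin{lem} \label{lem:equi}
Let $\Delta\subset\R^m$ be open and nonempty, and let $d$ and $e$ be
positive integers. There is a constant $c$ with the following property.
Suppose that $x\in\frac1N\Z^m$ satisfies $w\cdot x\notin\Z$ for all
$w\in\Z^m$ with $0<|w|\le c$. Let $R$ be a coset of a subgroup of index at
most $e$ in $(\Z/N)^*$. Then no nonzero complex polynomial of degree at most
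$d$ vanishes on $\Delta\cap(Rx+\Z^m)$.
\end{lem}
\begin{proof}
Suppose that there is a counterexample for each $c=1,2,\dots$. Fix $w\ne0$.
The order $N'$ of $w\cdot x$ in $\Q/\Z$ exceeds $c/|w|$. The image of $R$ in
$(\Z/N')^*$ is a coset of a subgroup of index at most $e$. Expand its
indicator function in Dirichlet characters, and bound each Gauss sum by
$\sqrt{N'}$. With $\varphi$ denoting Euler's function, this gives
\[
\Bigl|\frac1{|R|}\sum_{a\in R}\exp(2\pi\ii a\,w\cdot x)\Bigr|
\le\frac{e\sqrt{N'}}{\varphi(N')},
\]
which tends to zero as $c\to\infty$. By Weyl's criterion, the sets $Rx$
become equidistributed in $\R^m/\Z^m$. Scale the polynomials to have norm
one. A subsequence converges to a nonzero polynomial which vanishes on all
of $\Delta$, a contradiction.
\end{proof}

Let $m=\dim C\ge1$. Write $C=t_0\,\nu((\C^*)^m)$, where $t_0$ has finite
order and $\nu$ is an embedding of tori, and let $K=\Q(t_0)$. Put
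$\kappa=(\beta!)!$, and define a finite covering
\[
\psi:(\C^*)^m\to C,\qquad \psi(s)=t_0\,\nu(s)^\kappa .
\]
Each embedding of $K$ in $\C$ gives a conjugate coset with a conjugate
covering. For each of these, we write $s=\e(x)$ and use $x\in\C^m$ as an
affine coordinate on $\Lambda$. The chambers become open subsets of $\R^m$,
cut out by a periodic and locally finite set of hyperplanes. There are
finitely many up to translation by $\Z^m$. We fix representatives, for all
the conjugates, and in this section the word chamber refers to one of these.
We shrink $Z$ so that Proposition~\ref{prop:frame} provides a frame for each
of them.

The fiber of $V$ over the function field $K(C)$ is a representation of
$\pi$, and its algebra $\fg$ is defined over $K(C)$. Over an algebraic
closure, $\fg$ has $k\le\beta$ simple ideals. Their $k!$ orderings are the
geometric points of a finite \'etale scheme over $K(C)$. Pull this scheme
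back by $\psi$, and let $\cY$ be the normalization of $\psi^{-1}(C^\circ)$
in the result. We regard $\cY$ as a variety over $\Q$. Then $\Aut(\C)$ acts
on $\cY(\C)$, which has at most
\begin{equation} \label{eq:e}
e=\beta!\,[K:\Q]
\end{equation}
irreducible components. The variety $\cY$ depends on $Z$, but $\kappa$ and
$e$ do not. A point $u\in\cY(\C)$ has an image $s(u)$ in $(\C^*)^m$ and an
image $t(u)$ in a conjugate of $C^\circ$. We call $u$ a torsion point if
$s(u)$ has finite order. We say that $u$ \emph{lies over} a chamber $\Delta$
of the corresponding conjugate if $s(u)=\e(x)$ with $x\in\Delta$. Every
torsion point lies over some chamber.

At the generic points of $\cY$, the simple ideals are numbered
$\fs_1,\dots,\fs_k$. The trace $\tau_{i,\gamma}$ of $\gamma\in\pi$ on
$\fs_i$ is a rational function on $\cY$. It is a sum of eigenvalues of an
endomorphism of the vector bundle $\End V$, so it is integral over
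$K[C^\circ]$. Since $\cY$ is normal, $\tau_{i,\gamma}$ is regular.

Let $u$ lie over $\Delta$, with $s(u)=\e(x)$. A finite surjection from an
irreducible variety to a normal one is open in the classical topology. So
any sequence of generic points of $\Delta$ converging to $x$ lifts to a
sequence converging to $u$. This lift numbers the simple ideals. After
passing to a subsequence as in Proposition~\ref{prop:limit}, we call it an
\emph{approximation} of $u$. The limit $\fs_{i,\infty}$ is a
subrepresentation of $\End V_{t(u)}$. It is semisimple, with character
$\gamma\mapsto\tau_{i,\gamma}(u)$. Its isomorphism class $\fs_i(u)$
therefore depends only on $u$. For torsion points,
\begin{equation} \label{eq:galois}
\fs_i(\sigma u)\simeq\sigma\fs_i(u)\qquad(\sigma\in\Aut(\C)).
\end{equation}

\begin{lem} \label{lem:nonunitary}
Let $Y$ be a component of $\cY(\C)$, and let $1\le i\le k$. Some Galois
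conjugate of $Y$ contains a torsion point $u$ for which $\fs_i(u)$ is not
unitary.
\end{lem}
\begin{proof}
Suppose not, and let $u\in Y$ be a torsion point. The representation
$V_{t(u)}$ has a lattice over a ring of cyclotomic integers. So the
eigenvalues of each $\gamma\in\pi$ on $\fs_i(u)$ are algebraic integers. By
\eqref{eq:galois}, all their conjugates have absolute value one, and hence
they are roots of unity. The image of $\pi$ in the unitary group of
$\fs_i(u)$ is then a finitely generated torsion group, and it is finite by
Schur's theorem. By Jordan's theorem, there is an integer $a\ge1$, depending
only on $\dim\fs_i$, for which all $a$th powers in this image commute. Thus
\[
\tau_{i,[\gamma^a,\delta^a]}=\dim\fs_i\qquad(\gamma,\delta\in\pi)
\]
at the torsion points of $Y$. These are Zariski dense, so the identity holds
on $Y$.

At a generic point, the image of $\pi$ is Zariski dense in the adjoint group
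of $\fs_i$. Hence $[g^a,h^a]$ has trace $\dim\fs_i$ for all $g$ and $h$ in
that group. In its compact form, every element is an $a$th power, and only
the identity has trace $\dim\fs_i$. So the compact form is abelian, a
contradiction.
\end{proof}

\begin{lem} \label{lem:continue}
Let $Y$ be a component of $\cY(\C)$. Suppose that $\fs_i(u_0)$ is not
unitary for some $u_0\in Y$ lying over a chamber $\Delta$. Then every
$u\in Y$ lying over $\Delta$ has an approximation for which
$\fs_{i,\infty}$ is not concentrated in degree zero.
\end{lem}
\begin{proof}
We may assume that $Y$ maps to $C$ itself. Let $C^\bullet\subset C^\circ$ be
a dense open set, defined over $K$, over which the orderings form a finite
\'etale cover and the ideals $\fs_i$ form subbundles of $\End V$ on that
cover. Let $\Lambda^\bullet$ and $Y^\bullet$ be its preimages in $\Lambda$
and $Y$.

We claim that $\widehat Y=Y^\bullet\times_{(\C^*)^m}\Lambda$ is connected.
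The group $\pi_1(\Lambda^\bullet)$ is normal in $\pi_1(C^\bullet)$, with
quotient $\Z^m$. This quotient permutes the orbits of
$\pi_1(\Lambda^\bullet)$ on the set of orderings. There are at most $\beta!$
orbits, so $\kappa\Z^m$ fixes each one. The preimage of $\kappa\Z^m$ in
$\pi_1(C^\bullet)$ is $\pi_1(\psi^{-1}(C^\bullet))$. This group therefore
has the same orbits as $\pi_1(\Lambda^\bullet)$, which proves the claim.

By Proposition~\ref{prop:frame}(2), the flag $F$ attached to $\Delta$ is
defined and holomorphic at all complex points of $\Lambda^\circ$. So the
points of $\widehat Y$ at which $\fs_i$ preserves $F$ form a closed analytic
subset $\Sigma$. Over a generic point of $\Delta$, the ideal $\fs_i$ is
self-adjoint, so it preserves $F$ exactly when it is concentrated in degree
zero.

If $\Sigma=\widehat Y$, then any approximation of $u_0$ has
$\fs_{i,\infty}$ in degree zero. The flat Hermitian form of
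$\End V_{t(u_0)}$ is definite in degree zero, so $\fs_i(u_0)$ would be
unitary. Hence $\Sigma$ is a proper analytic subset of the connected
manifold $\widehat Y$. Its image in $\Lambda$ meets $\Delta$ in a set of
measure zero. Approximate $u$ using generic points outside this set, and
apply Proposition~\ref{prop:limit}(1).
\end{proof}

\begin{thm} \label{thm:torsion}
For each torsion coset $C$, there is a finite union $C^-$ of torsion cosets
properly contained in $C$ with the following property. On every family, and
for every $q$, the local system $H^q_t$ has the generic type on $C$ at every
torsion point $t\in C\setminus C^-$.
\end{thm}
\begin{proof}
If $C$ is a point, take $C^-=\emptyset$. Otherwise, let $c$ satisfy
Lemma~\ref{lem:equi} for each of the finitely many chambers $\Delta$, with
$d=d_\Delta$ from Lemma~\ref{lem:wronskian} and $e$ from \eqref{eq:e}.
Define
\[
C^-=(C\setminus C^\circ)\ \cup\bigcup_{0<|w|\le c}\psi(\{s^w=1\}).
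\]
This set does not depend on $Z$. Let $t\in C\setminus C^-$ be a torsion
point. Choose $u\in\cY(\C)$ above a point of $\psi^{-1}(t)$, and let $Y$ be
the component containing $u$. Then $s(u)=\e(x)$, where $x\in\frac1N\Z^m$
satisfies the hypothesis of Lemma~\ref{lem:equi}.

For a torsion point $u'$, let $\Gamma(u')$ be the Zariski closure of the
image of $\pi$ in $\prod_j\GL(\fs_j(u'))$. We show that for each $i$,
\begin{equation} \label{eq:full}
\begin{gathered}
\Gamma(u)\text{ contains a connected simple subgroup of dimension }\dim\fs_i\\
\text{which acts trivially on }\fs_j(u)\text{ for all }j\ne i.
\end{gathered}
\end{equation}
By \eqref{eq:galois}, it suffices to prove this for one conjugate
$\sigma u$, which may depend on $i$.

By Lemma~\ref{lem:nonunitary}, there are a conjugate $Y'$ of $Y$ and a
chamber $\Delta$ to which Lemma~\ref{lem:continue} applies. Let $P$ be the
polynomial of Lemma~\ref{lem:wronskian} for $\Delta$ and $Z$. The
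automorphisms $\sigma$ with $\sigma Y=Y'$ form a coset of a subgroup of
index at most $e$ in $\Aut(\C)$. Their action on $N$th roots of unity gives
a coset $R$ of a subgroup of index at most $e$ in $(\Z/N)^*$. The points
$s(\sigma u)$ are the $\e(ax)$ with $a\in R$. By Lemma~\ref{lem:equi}, we
can choose $\sigma$ so that
\[
\sigma u\in Y',\qquad s(\sigma u)=\e(x'),\qquad x'\in\Delta,\qquad
P(x')\ne0.
\]
Take an approximation of $\sigma u$ at $x'$ as in Lemma~\ref{lem:continue}.
Proposition~\ref{prop:limit}(3) gives
$\fs_{i,\infty}\subset\fg(V_{t(\sigma u)})$. This subalgebra acts faithfully
on itself and trivially on the other ideals of $\fg_\infty$. This proves
\eqref{eq:full}.

The product of the subgroups in \eqref{eq:full} is a semisimple subgroup of
$\Gamma(u)$ of dimension $\sum_i\dim\fs_i$. Since $\Gamma(u)$ is a quotient
of $G(V_t)$, we get $\dim\fg(V_t)\ge\sum_i\dim\fs_i$. For any approximation
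of $u$, the inclusion $\fg(V_t)\subset\fg_\infty$ is therefore an equality.
Proposition~\ref{prop:limit}(2) completes the proof.
\end{proof}

\section{Uniform monodromy} \label{sec:uniform}

We now pass from torsion points to arbitrary points of $\T$, and then return
to arrangements. Two further results are needed. Budur and Wang \cite{BW}
proved that on a smooth quasi-projective variety, the rank one local systems
whose $i$th Betti number is at least a given integer form a finite union of
torsion cosets. Kazhdan, Larsen, and Varshavsky \cite{KLV} proved that an
isomorphism between the Grothendieck semirings of two connected reductive
complex groups is induced by an isomorphism of the groups.

\begin{lem} \label{lem:complex}
Let $t\in\T$, and let $C$ be the smallest torsion coset containing $t$. On
every family, $H^q_t$ has the generic type on $C$.
\end{lem}
\begin{proof}
By minimality, $t\in C^\circ$. Let $\eta\in C$ be generic. The groups
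$G(V_t)$ and $G(V_\eta)$ are reductive, and after a finite cover of $Z$ both
are connected. For $y\in C^\circ$ and a fixed integer $a\ge1$, consider the
semisimple local system
\[
T_y=(\C\oplus V_y\oplus V_y^*)^{\otimes a}.
\]

By Lemma~\ref{lem:V} and the K\"unneth formula, $\End T_y$ is the sum of all
the higher direct images of a rank one local system under a smooth map
$W\to Z$. Here $W$ is a disjoint union of fiber products over $Z$ of the
varieties $(D_J\setminus D')\times_BZ$, and the local system is $\LL_y$ or
$\LL_y^{-1}$ on each factor. Since $Z$ is an affine curve, the Leray
spectral sequence degenerates. The total twisted Betti number of $W$ is
therefore
\[
2\dim\End_\pi(T_y)-\chi(Z)\dim\End T_y .
\]
A finite union of torsion cosets in $C$ which contains $t$ or $\eta$ is all
of $C$. So the theorem of Budur and Wang gives
\begin{equation} \label{eq:end}
\dim\End_\pi(T_t)=\dim\End_\pi(T_\eta).
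\end{equation}

Choose a point of $C$ with coordinates in $\C[[z]]$ which reduces to $t$ and
lies on no proper subvariety defined over $\Qb$. Let $\F$ be an algebraic
closure of $\C((z))$. There is an isomorphism $\F\simeq\C$ over $\Qb$ taking
this point to $\eta$, so we may regard $V_\eta$ as a representation over
$\F$. Every irreducible representation of $G(V_\eta)$ occurs in $T_\eta$ for
large $a$. It therefore has a $\pi$-stable lattice over the integers of a
finite extension of $\C((z))$. Reduction and semisimplification define a
homomorphism from the Grothendieck semiring of $G(V_\eta)$ to that of
$G(V_t)$.

Write $T_\eta=\bigoplus W_i^{\oplus m_i}$, with the $W_i$ irreducible and
distinct. Then $\dim\End_\pi(T_t)\ge\sum m_i^2$, and equality holds only if
the reductions of the $W_i$ are irreducible and distinct. By \eqref{eq:end},
equality holds for all $a$. Every irreducible representation of $G(V_t)$
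occurs in some $T_t$, so the homomorphism of semirings is an isomorphism. It
takes the class of $H^q_\eta$ to the class of $H^q_t$. By \cite{KLV}, these
have the same monodromy type.
\end{proof}

\begin{thm} \label{thm:main}
For every Euler datum, there is a finite set $\cC$ of torsion cosets in $\T$
with the following property. If $t$ and $t'$ lie on the same members of
$\cC$, then $H^q_t$ and $H^q_{t'}$ have the same monodromy type, for every
$q$ and on every family $Z\to B$.
\end{thm}
\begin{proof}
We first show that Theorem~\ref{thm:torsion} holds for all points
$t\in C\setminus C^-$. Let $C_1\subset C$ be the smallest torsion coset
containing $t$. It is not contained in $C^-$, so it contains a torsion point
$t_1$ outside $C^-\cup C_1^-$. By Lemma~\ref{lem:complex}, the type at $t$
is the generic type on $C_1$. By Theorem~\ref{thm:torsion}, the type at
$t_1$ is both the generic type on $C_1$ and the generic type on $C$. Hence
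the type at $t$ is the generic type on $C$.

Let $\cC$ be the smallest set which contains $\T$ and which contains the
irreducible components of $C^-$ whenever it contains $C$. It is finite,
because the dimension falls at each step. Given $t$ and $t'$ as in the
statement, let $C$ be a minimal member of $\cC$ containing them. Neither
point lies in $C^-$, so both have the generic type on $C$.
\end{proof}

There are finitely many combinatorial types with $n$ hyperplanes, and a
dense open subset of any family maps into one of the pieces in
Example~\ref{ex:arr}. The union of the sets $\cC$ for all these pieces is a
set $\cC_n$ as in Theorem~A.

Call $t\in\T$ \emph{sporadic} if, for some family of arrangements and some
$q$, it is an isolated point of the set of $t'$ at which $H^q_{t'}$ has the
same monodromy type as $H^q_t$.

\begin{cor} \label{cor:sporadic}
For each $n$, there are only finitely many sporadic points, and they have
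finite order.
\end{cor}
\begin{proof}
Intersect the members of $\cC_n$ containing $t$, and let $C$ be the
component of the intersection through $t$. It is one of finitely many
torsion cosets. By Theorem~A, the monodromy type is constant on a
neighborhood of $t$ in $C$. If $t$ is sporadic, then $C=\{t\}$.
\end{proof}

The rest of the paper concerns weights with no small relation. Such weights
lie on no member of $\cC_n$ other than $\T$. On every family, they therefore
have the generic type on $\T$.

\subsection{Gauss-Manin endomorphisms} \label{subsec:residues}
Let $Z$ be a family of type $\cT$, now of any dimension. Put
$\la_{n+1}=-\sum\la_j$. Call $\la$ nonresonant if, for each dense edge of
the projective closure, the sum of the weights of the hyperplanes containing
that edge is not an integer. This says that $\e(\la)\in\T^\circ$, and it
follows from \eqref{eq:small}. For such weights, the cohomology is
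concentrated in degree $\ell$, and logarithmic forms identify each fiber of
$H^\ell_t$ with
\[
H_\la=A^\ell(\cT)/a_\la A^{\ell-1}(\cT),\qquad a_\la=\sum\la_ja_j ,
\]
where $A^\bullet(\cT)$ is the Orlik-Solomon algebra \cite{STV}. In
particular $H^\ell_t=V_t$, and it is semisimple.

Let $\Theta_1,\dots,\Theta_h$ be a basis of the $\Q$-span of the forms
$d\log\mu$ on $Z$, where $\mu$ runs over the nonzero maximal minors of the
coefficient matrix. Fix a smooth compactification $\overline Z$ with normal
crossing boundary. A function with trivial divisor on $\overline Z$ is
constant, so the rational matrix of residues of the $\Theta_k$ has rank $h$.
Thus the $\Theta_k$ are independent over $\C$. The next lemma is a form of
Terao's theorem \cite{T}. We include a proof which applies to any family.

\begin{lem} \label{lem:dlog}
For nonresonant weights, the Gauss-Manin connection on the trivial bundle
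with fiber $H_\la$ is $d+\sum_k\Theta_k\otimes\Omega_k(\la)$. Here
$\Omega_k(\la)$ is induced by an endomorphism of $A^\ell(\cT)$ whose entries
are rational linear forms in $\la$.
\end{lem}
\begin{proof}
Let $\eta_j=d\log\alpha_j$ on the total space. Any $\ell+1$ of the first $n$
rows of the coefficient matrix, together with the last row, contain a
circuit $Q$. By Cramer's rule, there is a relation
$\sum_{j\in Q}\mu_j\alpha_j=0$ in which the $\mu_j$ are, up to sign, ratios
of nonzero maximal minors. We may take $\mu_{n+1}=1$ if $n+1\in Q$.
Differentiating shows that the product of the forms $\eta_j+d\log\mu_j$,
for $j\in Q\setminus\{n+1\}$, is zero. Hence any product of $\ell+1$ of the
$\eta_j$ is a rational combination of forms
$\Theta_k\wedge\eta_{j_1}\wedge\dots\wedge\eta_{j_\ell}$, modulo terms with
two factors from $Z$. Apply this to the product of $\omega_\la$ with each
element of a monomial basis of $A^\ell(\cT)$. The result gives the covariant
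derivative of that element. The endomorphisms so obtained descend to $H_\la$
because the $\Theta_k$ are independent.
\end{proof}

The Gauss-Manin endomorphisms of $Z$ are the residues of this connection
along the boundary divisors of $\overline Z$. They span the same space as
the $\Omega_k(\la)$, so $\fl_\la$ is the Lie algebra generated by the
$\Omega_k(\la)$.

\begin{proof}[Proof of Theorem B]
Let $L_\la$ be the smallest algebraic subgroup of $\GL(H_\la)$ whose Lie
algebra contains $\fl_\la$. The derived algebra of $\Lie L_\la$ is
$[\fl_\la,\fl_\la]$, see \cite[Cor.~7.9]{Bo}. Parallel transport takes
values in $L_\la$. So for all nonresonant weights,
\begin{equation} \label{eq:incl}
\fg(H^\ell_{\e(\la)})\subset[\fl_\la,\fl_\la].
\end{equation}

Scaling $\la$ does not change $H_\la$, and it scales the residues. So for
almost all $\la'\in\C^n$, no residue has a nonzero integer eigenvalue on any
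tensor space of $H_{\la'}$. Choose such a $\la'$ which is generic and for
which $\dim[\fl_{\la'},\fl_{\la'}]$ is as large as possible. A flat tensor
on $Z$ is meromorphic on $\overline Z$, and the order of a pole would be an
eigenvalue of a residue. Hence it is constant, and so it is annihilated by
$\fl_{\la'}$. The reductive group $G(H^\ell_{\e(\la')})$ is the subgroup
fixing all flat tensors, so its Lie algebra contains $\fl_{\la'}$. Thus
\eqref{eq:incl} is an equality at $\la'$.

If $\la$ has no small relation, Theorem~A gives
\[
\dim\fg(H^\ell_{\e(\la)})=\dim\fg(H^\ell_{\e(\la')})
=\dim[\fl_{\la'},\fl_{\la'}]\ge\dim[\fl_\la,\fl_\la].
\]
So \eqref{eq:incl} is an equality at $\la$.
\end{proof}

For these weights, the semisimple part of the monodromy can therefore shrink
on a subvariety only if that subvariety satisfies a new monomial equation in
the minors.

\begin{cor} \label{cor:toric}
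Let $Z'\to Z$ be a morphism of families. Suppose that every Laurent monomial
in the nonzero maximal minors which is constant on $Z'$ is constant on $Z$.
If $\la$ has no small relation, then $\fg(H^\ell_{\e(\la)})$ is the same on
$Z'$ as on $Z$.
\end{cor}
\begin{proof}
The forms $\Theta_k$ remain independent on $Z'$, so the two families have
the same algebra $\fl_\la$.
\end{proof}

\subsection{Dimension one} \label{subsec:dim one}
Let $\ell=1$ and $\alpha_j=x-z_j$. Then $H_\la$ is spanned by the forms
$a_j=dx/(x-z_j)$, subject to $\sum\la_ja_j=0$. Let $Z$ be a curve with a
nowhere vanishing regular vector field $\partial$. Write
$\dot z_j=\partial z_j$, and put
\[
f(x)=\sum_j\frac{\la_j}{x-z_j},\qquad
g(x)=\sum_j\frac{\la_j\dot z_j}{x-z_j}.
\]
Differentiating under the integral sign and integrating by parts gives
$\nabla_\partial=\partial+A$, where
\begin{equation} \label{eq:lauricella}
A\,a_i=\frac{\dot z_if(x)-g(x)}{x-z_i}\,dx
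=\sum_{j\ne i}\la_j\frac{\dot z_i-\dot z_j}{z_i-z_j}\,(a_i-a_j).
\end{equation}
Suppose that $f$ has $n-1$ distinct zeros $x_1,\dots,x_{n-1}$, different
from the $z_j$. The functionals $\epsilon_r(a_i)=1/(x_r-z_i)$ form a basis
of the dual of $H_\la$. By \eqref{eq:lauricella},
\begin{equation} \label{eq:eigen}
\epsilon_r\circ A=-g(x_r)\,\epsilon_r .
\end{equation}

\begin{proof}[Proof of Theorem C]
A nonconstant family contains a nonconstant curve, so we may take $Z$ as
above. By Theorems A and B, it suffices to find one $\la$ with no small
relation for which $[\fl_\la,\fl_\la]=\mathfrak{sl}_{n-1}$. Choose $b\in Z$
at which $(\dot z_j)$ is not a linear combination of $(z_j)$ and
$(1,\dots,1)$. Let $K_0$ be the field generated by the numbers $z_j(b)$ and
$\dot z_j(b)$, and let the $\la_j$ be algebraically independent over $K_0$.

At $b$, the numerator of $f$ is a polynomial of degree $n-1$ with
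algebraically independent coefficients. So $\Aut(\C/K_0(\la))$ induces every
permutation of its roots $x_r$. It permutes the $\epsilon_r$ and the
$g(x_r)$ accordingly. It preserves $\fl_\la$ and $L_\la$, since they are
defined over $\Q(\la)$.

The numbers $g(x_r)$ are not all equal. If they had a common value $g_0$,
then $g-g_0$ would be the product of $f$ and a polynomial of degree at most
one. Taking residues would express $\dot z_j$ as an affine function of
$z_j$, contrary to the choice of $b$. Now consider the vectors
$w\in\Q^{n-1}$ with
\[
\sum_r w_r=0\qquad\text{and}\qquad\sum_r w_r\,g(x_r)=0.
\]
They form a proper submodule of the irreducible standard representation of
the symmetric group, so $w=0$. By \eqref{eq:eigen}, $A(b)$ has distinct
eigenvalues. Moreover, the smallest algebraic group whose Lie algebra
contains $A(b)$ and the scalars is the full torus of matrices diagonal in
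the basis $\epsilon_r$. Hence $\Lie L_\la+\C\cdot{\rm id}$ is the sum of the
diagonal matrices and some root spaces. The symmetric group is transitive on
the roots, so either all occur or none do.

Suppose that none occur. For $b'$ near $b$, the matrix $A(b')\in\fl_\la$ is
then diagonal in the basis $\epsilon_r(b)$, and it has distinct eigenvalues.
By \eqref{eq:eigen} and continuity, $\epsilon_1(b')$ is proportional to
$\epsilon_1(b)$. So the vector $(x_1-z_i)_i$ is constant up to scale near
$b$, and the family is constant up to affine transformations. This
contradiction shows that all roots occur.
\end{proof}

For rational weights, Theorem~C has a consequence for individual curves.

\begin{cor} \label{cor:MT}
Let $n\ge3$, and suppose that $(k_1/N,\dots,k_n/N)$ has least common
denominator $N$ and no small relation. Let $z_1,\dots,z_n$ be distinct
complex numbers which no affine transformation takes to algebraic numbers.
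Then the Mumford-Tate group of the Jacobian of
\[
y^N=(x-z_1)^{k_1}\cdots(x-z_n)^{k_n}
\]
acts through a group containing $\SL_{n-1}$ on each eigenspace in $H^1$ of a
faithful character of the covering group.
\end{cor}
\begin{proof}
Normalize so that $z_1=0$ and $z_2=1$. Let $Z$ be the smooth locus of the
smallest subvariety of the configuration space which is defined over $\Qb$
and contains $z=(z_1,\dots,z_n)$. This is a nonconstant family. Hodge
classes on abelian varieties are absolute \cite{D2}, so the Hodge loci in
$Z$ are defined over $\Qb$, and $z$ lies on none that is proper. Hence the
Mumford-Tate group at $z$ contains a subgroup of finite index in the
monodromy group. The eigenspaces are $H^1_t$ and its Galois conjugates,
where $t=\e(k/N)$. Apply Theorem~C.
\end{proof}

\subsection{Examples} \label{subsec:ex}
The set $\cC_n$ must involve both points and cosets of positive dimension.

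\begin{exm}
For three points on a line, $H^1_t$ is the local system of the Gauss
hypergeometric equation, with generic algebra $\mathfrak{sl}_2$. The
tetrahedral, octahedral, and icosahedral entries of Schwarz's list
\cite{Sch} give sporadic points. The dihedral entry gives cosets of
dimension one on which $\fg=0$.
\end{exm}

\begin{exm}
Let $n=2k\ge4$. Consider the family of configurations
$(z_1,-z_1,\dots,z_k,-z_k)$, with nonresonant weights satisfying
$\la_{2j-1}=\la_{2j}$. The involution $x\mapsto-x$ splits $H^1_t$ into local
systems of ranks $k-1$ and $k$. So the conclusion of Theorem~C fails on a
dense open subset of a torus of dimension $k$, and condition
\eqref{eq:small} cannot be replaced by nonresonance together with a lower
bound on the denominators.
\end{exm}

\end{document}
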